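\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\uX}{\underline X}
\newcommand{\rt}[1]{\sqrt[\infty]{#1}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\BMS}{\mathrm{BMS}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\spec}{\operatorname{Spec}}
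\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cau}[thm]{Caution}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cov}[thm]{Convention}

\title{Motivic cohomology of logarithmic schemes\\ and stacks of factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct motivic complexes $\Z(j)(X)$ for quasi-compact, quasi-separated, fine and saturated Zariski log schemes $X$, which may be singular, derived, or of mixed characteristic. They are the graded pieces of a filtration on a logarithmic $K$-theory spectrum. We prove that the resulting Atiyah--Hirzebruch spectral sequence converges in finite valuative dimension, and we prove a Beilinson--Lichtenbaum comparison at every prime. The theory is invariant under derived log modifications, and it recovers the $K$-theory of the open part of any log regular scheme. The construction uses one cosimplicial algebraic stack, which also computes all exterior powers of Gabber's cotangent complex, without completion.
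\end{abstract}

\tableofcontents

\section{Introduction}

This article constructs motivic cohomology for logarithmic schemes. For ordinary schemes, Beilinson and Lichtenbaum predicted complexes $\Z(j)$ related to algebraic $K$-theory by a spectral sequence, and to \'etale cohomology in degrees at most $j$. After the work of Bloch, Voevodsky and others in the smooth case, Elmanto--Morrow \cite{EM} and Bouis \cite{Bou1,Bou2} constructed such complexes on all quasi-compact quasi-separated schemes. We extend their theory to fine and saturated log schemes, with no hypothesis on the singularities or the characteristic. We allow derived log schemes, as in \cite{SSV,Zha}. Derived geometry enters the construction even when the log scheme is classical.

\subsection{Log invariants from ordinary stacks}

Following Olsson \cite{Ols1,Ols2}, one tries to express an invariant of a log scheme as an invariant of a stack without log structure. Zhang \cite{Zha} develops this idea in derived geometry. He obtains Gabber's cotangent complex $\LL^G$ from a derived stack of log structures, and its $p$-completion from the $p$-typical infinite root stack $\rt X$. The second result extends work of Binda--Lundemo--Merici--Park \cite{BLMP1}, who also identify $p$-adic $\TC$ of $\rt X$ with the log $\TC$ of Rognes \cite{Rog}, under quasisyntomic hypotheses.

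The root stack method needs both $p$-completion and flat descent. As is pointed out in \cite[Section 1]{BLMP1}, the failure of such descent is an obstacle to defining $K$-theory of general log schemes. Motivic cohomology has the same problem.

\subsubsection{Earlier constructions}
Nizio\l{} \cite{Niz} studied $K$-theory of Kummer sites. For a log regular scheme $X$, it differs from the $K$-theory of the open set $X^\circ$ where the log structure is trivial. It is $K(X^\circ)$ that Hesselholt--Madsen \cite{HM} relate to log $\TC$ for discrete valuation rings.

Binda--Park--{\O}stv{\ae}r \cite{BPO} built logarithmic motivic homotopy theory. Park constructed a trace $K(X^\circ)\to\TC(X)$ when $X$ is both regular and log regular \cite{Par2}. He also proved that motivic spectra over an ordinary scheme are the same as logarithmic ones \cite{Par3}. For general log schemes he defined $\A^1$-invariant motivic cohomology and homotopy $K$-theory \cite{Par1}. These do not see nilpotent thickenings, and homotopy $K$-theory serves as a substitute for log $K$-theory in \cite{BLMP2}. Gregory--Langer \cite{GL} defined a log motivic cohomology for semistable varieties.

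Categorical approaches to log Hochschild homology are due to Vaintrob \cite{Vai} and Lundemo \cite{Lun}. The bibliography of \cite{HL} lists a work entitled \emph{Algebraic $K$-theory of log schemes via toric mirror symmetry}, which I have not seen. I therefore claim no priority for the bare existence of a log $K$-theory spectrum. The subject here is its motivic filtration. I know of no earlier theory on singular log schemes with the properties in Theorem \ref{main}.

\subsection{Motivic cohomology of log schemes}

Our log schemes are quasi-compact and quasi-separated, with fine and saturated charts Zariski locally (Convention \ref{conv}). The stack $\cA=[\A^1/\Gm]$ of line bundles with a section is a monoid. A log structure $\cM$ on $\uX$ gives a homomorphism $\ell:\cM/\OO^\times\to\cA$.

\begin{defn}[Definitions \ref{defX} and \ref{defF}]
The \emph{$n$-th factorization stack} $X_n$ is the derived stack over $\uX$ classifying factorizations $\ell\simeq\ell_0\cdots\ell_n$. These stacks form a cosimplicial object, and we put
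\[
K(X)=|K(\Perf X_\bullet)|,\qquad \Z(j)(X)=|\Z(j)(X_\bullet)|.
\]
Here $|-|$ is geometric realization, and $\Z(j)$ is extended from schemes to stacks by right Kan extension.
\end{defn}

If the log structure is trivial, then $X_n=\uX$, and we recover non-connective $K$-theory and the complexes of \cite{EM,Bou1}.

\begin{thm}[Theorems \ref{ahss}, \ref{bl}, \ref{modif}, \ref{trace}, \ref{wt1} and \ref{regular}]\label{main}
For every log scheme $X$, the $\mathbb E_\infty$-ring $K(X)$ has a natural multiplicative filtration $\Fil^jK(X)$, $j\ge0$, with graded pieces $\Z(j)(X)[2j]$. It has the following properties.
\begin{enumerate}
\item \emph{(Atiyah--Hirzebruch.)} If $\uX$ has finite valuative dimension, there is a constant $c$ such that $\Fil^jK(X)$ is $(j-c)$-connective for all $j$. Hence there is a strongly convergent spectral sequence
\[
E_2^{a,b}=H^{a-b}(X,\Z(-b))\Longrightarrow K_{-a-b}(X).
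\]
It degenerates rationally.
\item \emph{(Beilinson--Lichtenbaum.)} For every prime power $p^s$ there is a natural map to syntomic cohomology
\[
\Z/p^s(j)(X)\longrightarrow\Z/p^s(j)^{\syn}(\rt X).
\]
It is bijective in degrees $\le j$ and injective in degree $j+1$. If $X$ is classical and $p$ is invertible, the target is Kummer \'etale cohomology with coefficients in $\mu_{p^s}^{\otimes j}$.
\item \emph{(Log modifications.)} The spectra $\Fil^jK(X)$ are invariant under derived log modifications.
\item \emph{(Deformations.)} There is a filtered trace $K(X)/p^s\to\TC(\rt X)/p^s$. For a strict nilpotent thickening, it is an equivalence on relative terms. The relative term of $\Q(j)$ is an iterated extension of those of $\RG(X,\bigwedge^i\LL^G_X)_\Q[-i-1]$ for $i<j$.
\item \emph{(Weight one.)} If $X$ is classical and noetherian of finite dimension, then
\[
H^1(X,\Z(1))\cong\Gamma(X,\cM^{\gp}),\qquad H^2(X,\Z(1))\cong H^1_{\rm Nis}(X,\cM^{\gp}).
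\]
\item \emph{(Log regular schemes.)} If $X$ is log regular, then $K(X)\simeq K(X^\circ)$. If $X$ is log smooth over a field or a Dedekind domain with trivial log structure, then $\Z(j)(X)\simeq\Z(j)(X^\circ)$ computes the higher Chow groups of $X^\circ$.
\end{enumerate}
\end{thm}

For example, let $X$ be a vertical log smooth model over a discrete valuation ring, with generic fibre $X_\eta$ and log special fibre $X_s$. Part (6) gives a ring map $K(X_\eta)\to K(X_s)$. The target is defined without reference to a smoothing, and parts (1) and (2) apply to it.

We do not prove a comparison with log Milnor $K$-theory, and we do not determine the best constant $c$.

\subsection{Cotangent complexes and strata}

The proof separates motivic cohomology into a part built from cotangent complexes and a part satisfying cdh descent. The first part is controlled by the following integral counterpart of the root stack theorems of \cite{Zha,BLMP1}.

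\begin{thm}[Theorem \ref{gabber}]
For every log scheme $X$ and every $i\ge0$, there is a natural equivalence
\[
\textstyle|\RG(X_\bullet,\bigwedge^i\LL_{X_\bullet})|\simeq\RG(X,\bigwedge^i\LL^G_X).
\]
\end{thm}

For the second part, we show that any cdh sheaf with a projective bundle formula behaves like the cohomology of the Kato--Nakayama space \cite{KN}. Along each stratum, its log extension is an exterior algebra on $\cM^{\gp}/\OO^\times$ (Theorem \ref{strata}). No $\A^1$-invariance is assumed. In its place we use the weighted homotopy invariance of Annala--Hoyois--Iwasa \cite{AHI}.

\subsection{Outline}
In Section \ref{s2}, we define factorization stacks. In Section \ref{s3}, we recall motivic cohomology of schemes and study oriented theories on torus quotients. Section \ref{s4} treats theories with cdh descent. Section \ref{s5} treats cotangent complexes and the comparison with infinite root stacks. In Section \ref{s6}, we prove parts (1)--(5) of Theorem \ref{main}, and in Section \ref{s7} we prove part (6).

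\section{Factorization stacks}\label{s2}

This section defines the stacks $X_n$ and describes them in a chart.

\begin{cov}\label{conv}
Schemes are quasi-compact and quasi-separated derived schemes, in the animated sense. Fibre products and exterior powers are derived. Degrees of complexes are cohomological, while connectivity refers to homotopy groups.

A \emph{toric monoid} is $P=\sigma^\vee\cap M$, where $M$ is a lattice with dual $N$ and $\sigma\subset N_\R$ is a strictly convex rational polyhedral cone. We write
\[
U_\sigma=\spec\Z[P],\qquad T=\spec\Z[M],\qquad \cA_P=[U_\sigma/T].
\]
A \emph{log scheme} $X$ is a scheme $\uX$ with a map of Zariski sheaves of animated monoids $\cM\to\OO$, which is locally the logification of a chart $\uX\to U_\sigma$. For classical $\uX$, these are the fine and saturated Zariski log structures. We put $\oM=\cM/\OO^\times$. Subschemes of $X$ carry the restricted log structure.
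\end{cov}

The quotient $\cA=\OO/\OO^\times=[\A^1/\Gm]$ is a sheaf of animated monoids. Dividing $\cM\to\OO$ by units gives the Deligne--Faltings structure $\ell:\oM\to\cA|_{\uX}$; see \cite{BV}.

\begin{defn}\label{defX}
A point of $X_n$ over $f:S\to\uX$ consists of homomorphisms $\ell_0,\dots,\ell_n:f^{-1}\oM\to\cA|_S$ and an equivalence $\ell_0\cdots\ell_n\simeq f^*\ell$. A map $[n]\to[n']$ acts by multiplying the factors in each of its fibres. Thus $X_\bullet$ is a cosimplicial stack with $X_0=\uX$, functorial in $X$. We write $L(m)$ and $L_i(m)$ for the line bundles underlying $\ell(m)$ and $\ell_i(m)$.

Given a prime $p$, we define $\widetilde X_n$ in the same way, except that the $\ell_i$ are defined on $f^{-1}\oM[1/p]$. Their product is identified with $f^*\ell$ on $f^{-1}\oM$. Then $\widetilde X_0$ is the $p$-typical infinite root stack $\rt X$, and there are cosimplicial maps
\[
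X_\bullet\longleftarrow\widetilde X_\bullet\longrightarrow\rt X.
\]
\end{defn}

Put $\cA_{P[1/p]}=\varprojlim_k\cA_{p^{-k}P}$. Let $T_n$ be the kernel of the multiplication $T^{n+1}\to T$. Its character lattice is $\Lambda_n=M^{n+1}/M$, and the simplicial group $\Lambda_\bullet$ is a $K(M,1)$.

\begin{lem}\label{local}
If $X$ has a chart $P$, then
\[
X_n=\uX\times_{\cA_P}\cA_P^{n+1}=[Y_n/T_n],\qquad Y_n=\uX\times_{U_\sigma}U_\sigma^{n+1},
\]
where the maps to $\cA_P$ and $U_\sigma$ are multiplication. Similarly, $\widetilde X_n=\uX\times_{\cA_P}\cA_{P[1/p]}^{n+1}$.
\end{lem}

\begin{proof}
The monoid $\OO$ is the fibre of $\cA\to B\Gm$. Applying $\Hom(P,-)$ shows that $U_\sigma\to\Hom(P,\cA)$ is a $T$-torsor, so $\Hom(P,\cA)=\cA_P$.

Let $P'\subset P$ be the subsheaf of elements mapping to units. Then $\oM$ is the cofibre of $P'\to P$. A product of sections is invertible only if every factor is, and the invertible sections form the unit point of $\cA$. Hence the space of factorizations of $\ell|_{P'}$ is contractible. So factoring $\ell$ on $\oM$ is the same as factoring it on $P$. The same argument applies to roots. The quotient presentation follows by pulling back along $U_\sigma\to\cA_P$.
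\end{proof}

\begin{exmp}
For $P=\N$ and a function $f\in A$, we get
\[
X_n=[\spec(A[x_0,\dots,x_n]/(x_0\cdots x_n-f))/\Gm^n].
\]
These stacks are familiar from expanded degenerations \cite{ACFW}. For general $P$, the map $U_\sigma^{n+1}\to U_\sigma$ need not be flat, so $X_n$ can be non-classical when $X$ is classical.
\end{exmp}

\begin{defn}\label{defF}
Let $F$ be a Zariski sheaf of spectra on schemes. For a stack $\Y$, let $F(\Y)$ be the limit of $F(S)$ over affine $S\to\Y$. For a log scheme $X$, put $F(X)=|F(X_\bullet)|$. For a map $Z\to X$, we write $F(X,Z)=\fib(F(X)\to F(Z))$.
\end{defn}

For a split torus $T$, the spectrum $F([Y/T])$ is the totalization of $F(Y\times T^\bullet)$. The construction $F\mapsto F(X)$ is exact and lax symmetric monoidal. It inherits Zariski and Nisnevich excision for strict maps from $F$. We use this to reduce to affine $X$ with a chart. Note that $F(X)$ and $F(\uX)$ are different.

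\section{Oriented theories}\label{s3}

We first list the results on ordinary schemes that we use. We then develop tools for quotients by tori, and compare Definition \ref{defF} with perfect complexes.

\subsection{Motivic cohomology of schemes}

By a \emph{cdh sheaf} we mean a sheaf which depends only on classical truncations and satisfies cdh descent on classical schemes. We write $L_\cdh$ for the sheafification.

\begin{thm}\label{input}
Non-connective $K$-theory of schemes has a multiplicative filtration by finitary Nisnevich sheaves $\Fil^jK$, equal to $K$ for $j\le0$, with $\gr^jK=\Z(j)[2j]$. The following hold.
\begin{enumerate}
\item \cite[Section 4]{Bou1} We have $\Z(0)=\RG_\cdh(-,\Z)$. The filtration splits naturally after rationalization. On a classical scheme of finite valuative dimension, $\Fil^jK$ is $(j-c)$-connective for some $c$.
\item \cite{Bou2,BEM,KST} Both $\Z(*)$ and $L_\cdh\Q(*)$ satisfy the $\PP^1$-bundle formula, and $L_\cdh K=KH$. There is a Chern class map $\RG_{\rm Nis}(-,\Gm)[-1]\to\Z(1)$, which on classical schemes is bijective in degrees $\le3$.
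\item \cite{EM,BK} On smooth schemes over a field or a Dedekind domain, $\Z(j)$ is $\A^1$-invariant and computes higher Chow groups.
\item \cite{Bou1,EM} There are multiplicative filtered traces from $K$ to $\TC(-;\Z_p)$ and to $\mathrm{HC}^-(-_\Q/\Q)$. Modulo $p^s$, respectively rationally, their fibres are filtered by cdh sheaves. Each $\Fil^j\mathrm{HP}(-_\Q/\Q)$ is a cdh sheaf. The filtrations on $\TC$, $\mathrm{HC}^-$ and $\mathrm{HP}$ are complete, with graded pieces $\Z_p(j)^\BMS[2j]$, $\widehat{L\Omega}{}^{\ge j}[2j]$ and $\widehat{L\Omega}[2j]$. The first of these vanishes for $j<0$.
\item \cite[Section 5]{Bou1}, \cite[Sections 8.4 and 9.1]{BL} There are multiplicative maps $\Z(*)\to\Z_p(*)^\syn\to\Z_p(*)^\BMS$, compatible with Chern classes, and both targets satisfy the $\PP^1$-bundle formula. Modulo $p^s$ and in weight $j$, the cofibre of the first map is a cdh sheaf concentrated in degrees $\ge j+1$. The fibre of the second is $\RG_\et(-,\iota_!\mu_{p^s}^{\otimes j})$, where $\iota$ is the inclusion of the locus where $p$ is invertible. Also $\Z/p^s(1)^\syn=\RG_\et(-,\Gm)/p^s[-1]$.
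\item \cite[Section 5]{AMMN}, \cite[Section 5.5]{BL} On affine schemes, $\Fil^j\TC/p^s$ is $(j-1)$-connective for $j\ge0$. The functor $\Z/p(j)^\BMS$ is a finite iterated extension of shifts of the functors $(\bigwedge^i\LL_{-/\Z})/p$.
\end{enumerate}
\end{thm}

\begin{rmk}
Some of these statements are formulated for classical schemes in the sources. They extend to derived schemes as follows. By construction, the fibre of the filtered trace to integral $\TC$ depends only on the classical truncation. This gives the statements modulo $p^s$. Rationally, $\Fil^jK$ is a natural retract of $K$. By Goodwillie's theorem, its value on $(S,S_{\rm cl})$ is therefore unchanged when $S$ is replaced by $S_\Q$, where $\TC=\mathrm{HC}^-$. The bundle formula then follows from the classical case and the bundle formulas for the targets of the traces. The Chern class map extends by left Kan extension from smooth algebras.
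\end{rmk}

\subsection{Torus quotients}

We regard $\Fil^*K$ as a $\Z$-graded ring. Its transition maps are multiplication by an element $\beta$ of weight $-1$. Since $\gr^0K$ is coconnective, $\Omega^\infty\Fil^1K$ is the rank zero part of $\Omega^\infty K$. So a line bundle $L$ has a natural class $c_1(L)=1-[L^{-1}]$ in $\Omega^\infty\Fil^1K$, and
\[
c_1(L\otimes L')=c_1(L)+c_1(L')-\beta c_1(L)c_1(L').
\]
Up to sign, it lifts the Chern class in Theorem \ref{input}(2).

\begin{defn}
An \emph{oriented theory} is a Zariski sheaf $F=(F^j)_{j\in\Z}$ of graded $\Fil^*K$-modules such that
\[
(1,c_1(\OO(1))):F^j(S)\oplus F^{j-1}(S)\longrightarrow F^j(\PP^1_S)
\]
is always an equivalence. A \emph{cdh theory} is an oriented theory consisting of cdh sheaves.
\end{defn}

Examples are $K$ in every weight and $\gr^*K$. By induction on $j$, so is $\Fil^*K$. Oriented theories are closed under fibres and extensions. By locality and passage to limits, the bundle formula holds for $\PP(\OO\oplus L)$ over any stack.

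The next two lemmas are versions of weighted homotopy invariance and of the Bass fundamental theorem in \cite{AHI}.

\begin{lem}\label{contract}
Let a split torus $T$ act on $Y$, and let $Y'\subset Y$ be an invariant closed subscheme. Suppose that the action of a cocharacter of $T$ extends to an action of the monoid $\A^1$ which commutes with $T$ and preserves $Y'$. Suppose that $0$ maps $Y$ into $Y'$. Then $F([Y/T])\simeq F([Y'/T])$ for every oriented theory $F$.
\end{lem}

\begin{proof}
The action gives a map $\cA\times[Y/T]\to[Y/T]$. Compose it with the map $\PP^1\to\cA$ classifying the divisor $0$. At $\infty$ we obtain the identity, and at $0$ we obtain the action of $0$. By the bundle formula these induce the same map on $\pi_*F$. The same holds for $Y'$, so the action of $0$ is inverse to the inclusion on $\pi_*F$.
\end{proof}

Consider a presheaf $G$ on stacks which is a graded module over $\Fil^*K$, or an ungraded module over $K(\Perf-)$. We call $G$ a \emph{Bass presheaf} if, for line bundles $L$ on quotients of affine schemes by split tori, it satisfies the bundle formula for $\PP(\OO\oplus L)$ and Mayer--Vietoris for the two standard charts. Oriented theories are examples. So is $K(\Perf-)$: the derived category of such a quotient is compactly generated by line bundles, so the localization theorem of \cite{TT} applies.

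\begin{lem}\label{retract}
Let $G$ be a Bass presheaf, and let a split torus $T$ with basis of characters $\chi_1,\dots,\chi_e$ act on an affine scheme $Y$.
\begin{enumerate}
\item The iterated cofibre $G([Y/T])/(c_1(\chi_1),\dots,c_1(\chi_e))$ is a retract of $G(Y)$.
\item Suppose that $G^j=0$ for $j<0$. If all $G^j(Y)$ are $a$-connective, or all vanish, then the same holds for all $G^j([Y/T])$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a line bundle on $\Y$. The two charts $V_0,V_\infty$ of $\PP(\OO\oplus L)$ meet in the $\Gm$-torsor $L^\times$. Normalize $\OO(1)$ to be trivial on $V_0$ and pulled back from $L$ on $V_\infty$. Under the bundle formula, restriction to the charts is the map $(a,b)\mapsto(a,a+c_1(L)b)$, followed by pullback from $\Y$. The zero sections split these pullbacks. Taking cofibres gives
\begin{equation}\label{bass}
G(L^\times)\simeq G(\Y)/c_1(L)\ \oplus\ G(V_0)/G(\Y)\ \oplus\ G(V_\infty)/G(\Y).
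\end{equation}
Apply this to $G/(c_1(\chi_1),\dots,c_1(\chi_{e-1}))$ on stacks over $BT$, with $L=\chi_e$. Then (1) follows by induction on $e$. Part (2) follows from (1) by induction on the weight, removing one Chern class at a time.
\end{proof}

\subsection{Symbols}

Let $m\in\Gamma(X,\cM^\gp)$. The two faces of the line bundle $L_0(m)$ on $X_1$ are $\OO$ and $L(m)$, and $m$ trivializes $L(m)$. So $c_1(L_0(m))$ is a loop in the realization. We call it the \emph{symbol}
\[
[m]\in\pi_1\Fil^1K(X).
\]
For $m$ in the lattice $M$ of a chart, it is pulled back along $X_\bullet\to BT_\bullet$ from the loop given by the character $(m,0)\in\Lambda_1$. For $m_1,\dots,m_k$ and $I\subset\{1,\dots,k\}$, let $[m_I]$ be the ordered product of the $[m_i]$ with $i\in I$. We say that a graded module $E'$ is \emph{free over $E$ on the $[m_I]$} if pullback and multiplication give equivalences
\[
\bigoplus_I E^{j-|I|}[\,|I|\,]\longrightarrow E'^{\,j}.
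\]

\begin{prop}\label{torus}
Let $F$ be an oriented theory and $S$ a stack.
\begin{enumerate}
\item For a split torus $T'$, the module $\pi_*F^*(S\times BT')$ consists of the homogeneous power series over $\pi_*F^*(S)$ in the Chern classes of a basis of characters.
\item If $m_1,\dots,m_r$ is a basis of $M$, then $|F(S\times BT_\bullet)|$ is free over $F(S)$ on the $[m_I]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $T'=\Gm$. Apply \eqref{bass} to the universal line bundle on $\Y=S\times B\Gm$, with Chern class $t$. The last two summands vanish by Lemma \ref{contract}, so $F(\Y)/t\simeq F(S)$. Pullback from $S$ splits the projection to this quotient. Finally, $F(\Y)$ is $t$-complete. Indeed, the limit of $F^{j-k}$ along multiplication by $t$ is a Zariski sheaf over $B\Gm$, and it vanishes wherever the line bundle is trivial.

(2) The simplicial object is the diagonal of an $r$-fold simplicial object, so we may assume that $r=1$. Filter $\pi_*F(S\times BT_\bullet)$ by the order of power series. By the formula for $c_1(L\otimes L')$, this filtration is simplicial, with graded pieces
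\[
\operatorname{Sym}^k(\Lambda_\bullet)\otimes\pi_*F^{j-k}(S).
\]
By d\'ecalage \cite[I.4.3.2]{Ill}, we have $\operatorname{Sym}^k(\Lambda_\bullet)\simeq(\bigwedge^k\Z)[k]$, which is zero for $k\ge2$. By completeness, the series of order at least two form an acyclic complex. So the $E^2$-page of the skeletal spectral sequence consists of $\pi_*F^j(S)$ in column $0$ and $\pi_*F^{j-1}(S)\cdot[m_1]$ in column $1$.
\end{proof}

\subsection{Comparison with perfect complexes}

The spectra $K(\Perf X_n)$ and $K(X_n)$ differ by a completion. The difference disappears after realization.

\begin{thm}\label{perf}
Let $X$ be a log scheme.
\begin{enumerate}
\item The map $|K(\Perf X_\bullet)|\to|K(X_\bullet)|$ is an equivalence.
\item The maps $\Fil^jK(X)_\Q\to(\Fil^jK_\Q)(X)$ are equivalences.
\item The functor $\Z(j)$ takes cofiltered limits of log schemes along strict affine maps to colimits.
\end{enumerate}
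\end{thm}

\begin{lem}\label{orbits}
Let $E$ be a spectrum with an action of a compact torus, whose homotopy orbits vanish. If $E$ admits a $K(\Z)$-module structure, then $E=0$.
\end{lem}

\begin{proof}
If a circle acts on a module $E'$ over a complex oriented ring, there is a Gysin cofibre sequence $E'\to E'_{hS^1}\to E'_{hS^1}[2]$. Applying it to one circle at a time gives $E\otimes\Z=0$ and $E\otimes KU=0$.

Let $v$ be an Adams self-map of $\mathbb S/p$, with cofibre $V$. By the Quillen--Lichtenbaum theorem for $\Z$ (see \cite{CM}), the spectrum $K(\Z)\otimes V$ is bounded. Since $E\otimes\Z=0$, we get $K(\Z)\otimes V\otimes E=0$. Its retract $V\otimes E$ also vanishes, so $v$ is invertible on $E/p$. On the other hand, $E\otimes KU=0$ implies $(E/p)[v^{-1}]=0$ by \cite[Section 4]{Bous}. Thus $E/p=0$ for every $p$, and $E_\Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perf}]
All terms satisfy Zariski descent on $X$. For $K(\Perf X_n)$ this is again the localization theorem. So we assume that $X$ is affine with a chart.

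Let $G=\cofib(K(\Perf-)\to K)$. It is a Bass presheaf which vanishes on schemes. The characters of $T_n$ make $G(X_\bullet)$ a simplicial module over $\mathbb S[\Lambda_\bullet]$. Lemma \ref{retract}(1) says that $G(X_n)\otimes_{\mathbb S[\Lambda_n]}\mathbb S=0$. After realization, the homotopy orbits of the compact torus $|\Lambda_\bullet|$ on $|G(X_\bullet)|$ vanish. Lemma \ref{orbits} proves (1).

The same argument applies to $K_\Q$. Together with (1), this proves (2) for $j=0$. The cofibre of $\gr^*K(\Y)_\Q\to(\gr^*K_\Q)(\Y)$ is a Bass presheaf which vanishes on schemes and in negative weights. It vanishes on $X_n$ by Lemma \ref{retract}(2), and (2) follows by induction on $j$. Part (3) follows from Lemma \ref{retract}(2) in the same way, since $\Z(j)$ is finitary on schemes.
\end{proof}

\subsection{A connectivity estimate}

\begin{prop}\label{conn}
Let $F$ be an oriented theory such that $\beta:F^{j+1}\to F^j$ is invertible for $j<0$. Suppose that $F^j$ is $(j-1)$-connective on affine schemes for $j\ge0$. Then $F^j(X)$ is $(j-1)$-connective for $j\ge 0$ and every affine log scheme $X$ with a chart.
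\end{prop}

\begin{proof}
Put $G=F/\beta$. It is a module over $\gr^*K$ and vanishes in negative weights. By Lemma \ref{retract}(2), every $G^j(X_n)$ is $(-1)$-connective. Hence so is every $(F^0/F^j)(X_n)$. Realization commutes with limits of towers of uniformly bounded below simplicial spectra. Therefore the filtration $F^*(X)$ is complete, and it suffices to prove the estimate for $G$.

Let $R_n=\gr^*K(BT_n)$, with its augmentation to $R_0=\gr^*K(\spec\Z)$, and put $R=|R_\bullet|$. By Proposition \ref{torus}(1), $R_0$ is the quotient of $R_n$ by the Chern classes of a basis. So $G(X_n)\otimes_{R_n}R_0$ is a retract of $G(Y_n)$. It follows that $G(X)\otimes_RR_0$ is $(j-1)$-connective in weight $j$.

The ring $R_0$ is $k$-connective in weight $k$. This follows from localization for higher Chow groups and the surjectivity of the residue map $K^M_k(\Q)\to\bigoplus_qK^M_{k-1}(\mathbb F_q)$. By Proposition \ref{torus}(2), the same bound holds for $R$ and for $J=\fib(R\to R_0)$. Moreover, $J$ has positive weights. In weight $j$, the bar construction for $G(X)\otimes_RJ$ thus involves only $G^a(X)$ with $a<j$. We conclude by induction on $j$ from the sequence
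\[
G(X)\otimes_RJ\longrightarrow G(X)\longrightarrow G(X)\otimes_RR_0.\qedhere
\]
\end{proof}

\section{Theories with cdh descent}\label{s4}

Throughout this section $F$ is a cdh theory. We compute $F(X)$ along the strata of the log structure, and deduce invariance under log modifications.

We may replace every scheme by its classical truncation. For a finitely presented closed subscheme $Z\subset Y$, the spectrum $F(Y,Z)$ depends only on the closed set $Z$. It is unchanged by finitely presented proper maps which are isomorphisms outside $Z$. Also $F(Z\cup Z',Z')\simeq F(Z,Z\cap Z')$. These properties pass to torus quotients and to strict maps of log schemes.

\subsection{Computation on strata}

Let $X$ have a chart $P$. For a face $\rho$ of $\sigma$, let $O(\rho)\subset U_\sigma$ be the corresponding orbit, with closure $V(\rho)$. Let $X_\rho$ and $\partial X_\rho$ be the preimages of $V(\rho)$ and $V(\rho)\setminus O(\rho)$. Along $X_\rho\setminus\partial X_\rho$, the stalk of $\oM^\gp$ is $M_\rho=M/(M\cap\rho^\perp)$.

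\begin{thm}\label{strata}
The spectrum $F(X)$ has a finite filtration with graded pieces $F(X_\rho,\partial X_\rho)$. If $m_1,\dots,m_k\in M$ map to a basis of $M_\rho$, then $F(X_\rho,\partial X_\rho)$ is free over $F(\uX_\rho,\partial\uX_\rho)$ on the $[m_I]$.
\end{thm}

We prove this after a computation in each simplicial degree. In a relative term, the symbol $\partial$ alone denotes the preimage of $\partial X_\rho$.

\begin{prop}\label{level}
Suppose that $X=X_\rho$. Let $M'$ be a complement of $M\cap\rho^\perp$ in $M$, and let $T'_n$ be the torus with character lattice $M'^{\,n+1}/M'$. Then
\[
F(\uX\times BT'_n,\partial)\longrightarrow F(X_n,\partial)
\]
is an equivalence.
\end{prop}

\begin{proof}
\emph{Step 1: only one orbit contributes.} The orbits of $U_\sigma^{n+1}$ are indexed by tuples of faces $\rho_\bullet=(\rho_0,\dots,\rho_n)$. Such an orbit maps to the orbit of the smallest face containing all the $\rho_i$. Let $Z(\rho_\bullet)$ and $\partial Z(\rho_\bullet)$ be the closed substacks of $X_n$ given by $\prod_iV(\rho_i)$ and its boundary. Then $F(X_n,\partial)$ has a finite filtration with pieces $F(Z(\rho_\bullet),\partial Z(\rho_\bullet))$, for the tuples generating $\rho$.

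Suppose that $\rho_b\not\subset\rho_a$ for some $a,b$. Choose a lattice point $\lambda$ in the relative interior of $\rho_b$. Consider the cocharacter of $T_n$ with $\lambda$ in position $a$, with $-\lambda$ in position $b$, and with $0$ elsewhere. It acts trivially on $V(\rho_b)$. On $V(\rho_a)$ its action extends to $\A^1$, because $\lambda\in\sigma$. The element $0$ maps $V(\rho_a)$ into its boundary, because $\lambda\notin\rho_a$. This is an action over $U_\sigma$, so it pulls back to $\uX$. By Lemma \ref{contract}, the piece vanishes.

Hence $F(X_n,\partial)\simeq F(Z,\partial)$ for $Z=Z(\rho,\dots,\rho)$.

\emph{Step 2: reduction to $\rho=0$.} We have $V(\rho)=\spec\Z[Q]$ for $Q=P\cap\rho^\perp$, and $M=Q^\gp\oplus M'$. So $Z$ is the product of $BT'_n$ with the $n$-th factorization stack of the chart $\uX\to\spec\Z[Q]$. Replace $P$ by $Q$ and $F$ by $F(-\times BT'_n)$. It remains to prove that $F(\uX,\partial)\simeq F(X_n,\partial)$ when $\rho=0$.

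\emph{Step 3: the case $\rho=0$.} Let $\Delta$ be a fan in $N_\R^{n+1}$ whose support maps into $\sigma$ under the sum map. Define $e(\Delta)$ to be $F$ of $[\uX\times_{U_\sigma}U_\Delta/T_n]$, relative to the preimage of the toric boundary of $U_\Delta$. We identify a cone with its fan of faces. Then $e$ has three properties:
\begin{enumerate}
\item[(a)] It satisfies Mayer--Vietoris for unions of subfans, by Zariski descent.
\item[(b)] It is invariant under subdivision, by cdh descent.
\item[(c)] It vanishes on a cone containing a nonzero lattice point of sum zero, by Lemma \ref{contract}.
\end{enumerate}
We have $e(\sigma\times\sigma^n)=F(X_n,\partial)$ and $e(\sigma\times0)=F(\uX,\partial)$. The restriction between them is a retraction of the map in question. By (a), it suffices to show that
\[
e(\sigma\times\tau)\longrightarrow e(\sigma\times\partial\tau)
\]
is an equivalence for every nonzero face $\tau$ of $\sigma^n$.

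Choose a lattice point $v$ in the relative interior of $\tau$. Let $\bar v\in\sigma$ be the sum of its components, and put $w=(\bar v,-v)$. For a face $\tau'$ of $\tau$, put $C_{\tau'}=\sigma\times\tau'+\R_{\ge0}w$. These cones are strictly convex.

We claim that $\sigma\times\tau$ and the $C_{\tau'}$ with $\tau'\ne\tau$ subdivide $C_\tau$. The cones $\tau$ and $\tau'-\R_{\ge0}v$, for $\tau'\neq\tau$, generate a complete fan in the span of $\tau$. On each of them, the function $h(b)=\min\{t\ge0:b+tv\in\tau\}$ is linear. Our cones are the images of the products of $\sigma$ with these cones under $(a,b)\mapsto(a+h(b)\bar v,b)$. Their union is $C_\tau$ because $\bar v\in\sigma$. This proves the claim.

Let $\Delta'$ be the subfan generated by the $C_{\tau'}$ with $\tau'\ne\tau$. All intersections of these cones contain $w$, so $e(\Delta')=0$ by (a) and (c). Also $e(C_\tau)=0$. Since $\Delta'\cap(\sigma\times\tau)=\sigma\times\partial\tau$, properties (a) and (b) give the required equivalence.
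\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
Filter $X$ by closed unions of the $X_\rho$, adding one stratum at a time. This gives the filtration. The maps of Proposition \ref{level} are simplicial, so the second assertion follows from Proposition \ref{torus}(2).
\end{proof}

\subsection{Log modifications}

\begin{defn}
Let $X$ have a chart with cone $\sigma$, and let $\Sigma$ be a subdivision of $\sigma$. We put $X_\Sigma=\uX\times_{U_\sigma}U_\Sigma$, with the log structure pulled back from $U_\Sigma$. A \emph{derived log modification} is a map which has the form $X_\Sigma\to X$ Zariski locally on the target.
\end{defn}

\begin{thm}\label{cdhmodif}
A cdh theory takes derived log modifications to equivalences.
\end{thm}

For a scheme $S$, let $\mathbf P_S$ denote $\PP^1_S$ with coordinate $t$ and the log structure at $0$ and $\infty$.

\begin{lem}\label{line}
The module $F(\mathbf P_S)$ is free over $F(S)$ on $1$ and $[t]$.
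\end{lem}

\begin{proof}
Let $\mathbf 0$ and $\boldsymbol\infty$ be the two sections, with their induced log structures. By Theorem \ref{strata}, both $F(\mathbf 0)$ and $F(\boldsymbol\infty)$ are free on $1$ and $[t]$. The same theorem gives
\[
F(\mathbf P_S,\mathbf 0\sqcup\boldsymbol\infty)\simeq F(\PP^1_S,\{0,\infty\}).
\]
Let $m\in\Gamma(\mathbf P_S,\oM)$ be the class of $t$ near $0$, and zero elsewhere. Then $L(m)=\OO(1)$. It is trivialized at $0$ by the section $t$ of $\cM$, and at $\infty$ by the section $1$. This gives a relative Chern class $\gamma$. Let $\delta$ be the boundary map of the pair. By the bundle formula, the relative term is free over $F(S)$ on $\delta(1,0)$ and $\gamma$.

The line bundle $L_0(m)$ gives a path from $c_1(L(m))$ to $0$ in $\Fil^1K(\mathbf P_S)$. Together with the two trivializations, this path gives the loop $[t]$ on $\mathbf 0$ and the loop $[1]=0$ on $\boldsymbol\infty$. Thus $\gamma=\pm\delta([t],0)$. So $\delta$ restricts to an equivalence on the summand $F(\mathbf 0)$. Therefore $F(\mathbf P_S)\to F(\boldsymbol\infty)$ is an equivalence.
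\end{proof}

\begin{proof}[Proof of Theorem \ref{cdhmodif}]
We may assume that the map is $X_\Sigma\to X$. Choose finitely many rational hyperplanes which cut $\sigma$ into a refinement of $\Sigma$. Cutting $\Sigma$ by them gives the same refinement. By Zariski descent, it suffices to treat a single cut of a single cone, along $m=0$ for some $m\in M$.

Filter by the strata of $X$. We may then assume that $X=X_\rho$, and must prove that $F(X,\partial)\simeq F(X_\Sigma,\partial)$. The target is filtered by the terms $F(X_{\Sigma,\tau},\partial X_{\Sigma,\tau})$, for the cones $\tau\in\Sigma$ whose relative interior lies in that of $\rho$.

A refinement of $\Sigma$ which does not change these cones induces proper maps on their orbit closures, which are isomorphisms over the open orbits. By Theorem \ref{strata} and cdh descent, it does not change $F(X_\Sigma,\partial)$. Passing to common refinements, we see that $F(X_\Sigma,\partial)$ depends only on the subdivision induced on $\rho$. If that subdivision is trivial, we are done. Otherwise we may change $m$ so that its image in $M_\rho$ is primitive.

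Choose $m=m_1,m_2,\dots,m_k$ mapping to a basis of $M_\rho$. The character $m$ defines a map of log schemes $X_\Sigma\to\mathbf P_{\uX}$, which pulls $[t]$ back to $[m]$. There are three relevant cones: the two halves $\rho_\pm$ and their common face $\rho_0$. We have
\[
O(\rho_\pm)\cong O(\rho),\qquad O(\rho_0)\cong O(\rho)\times\Gm,\qquad M_{\rho_\pm}=M_\rho,\qquad M_{\rho_0}=M_\rho/\Z m.
\]
Compare these with the three strata of $\mathbf P_{\uX}$, using Theorem \ref{strata} and cdh descent. It follows that $F(X_\Sigma,\partial)$ is free over $F(\mathbf P_{\uX},\partial)$ on the $[m_I]$ with $I\subset\{2,\dots,k\}$. By Lemma \ref{line}, it is free over $F(\uX,\partial)$ on all the $[m_I]$. So is $F(X,\partial)$, and the map preserves these classes.
\end{proof}

\section{Cotangent complexes and infinite root stacks}\label{s5}

We now compute the log extension of Hodge cohomology. We then compare factorization stacks with infinite root stacks. All cotangent complexes are taken over $\Z$ unless a base is shown.

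\subsection{Gabber's cotangent complex}

\begin{thm}\label{gabber}
For every log scheme $X$ and $i\ge0$, there is a natural equivalence
\[
\textstyle|\RG(X_\bullet,\bigwedge^i\LL_{X_\bullet})|\simeq\RG(X,\bigwedge^i\LL^G_X).
\]
\end{thm}

We first define the comparison maps. Let $\Y$ be $X_n$ or $\widetilde X_n$. A point $S\to\Y$ gives a homomorphism from $\oM^{n+1}$, respectively $\oM[1/p]^{n+1}$, to $\cA$. Pulling back along $\OO\to\cA$ and logifying gives a log structure on $S$, with a map of log schemes to $X$. Let $\mathsf H^i(\Y)$ and $\mathsf H^i_{\log}(\Y)$ be the limits of $\bigwedge^i\LL_S$ and $\bigwedge^i\LL^G_S$ over affine $S\to\Y$. There are maps
\begin{equation}\label{zig}
\textstyle\mathsf H^i(\Y)\longrightarrow\mathsf H^i_{\log}(\Y)\longleftarrow\RG(X,\bigwedge^i\LL^G_X),
\end{equation}
natural in $X$ and compatible with all the maps in Definition \ref{defX}.

To study them, assume that $X$ is affine with chart $P$. Write $\pi:\Y=\uX\times_{\cA_P}\cA_Q\to\uX$, where $Q=P^{n+1}$ or $P[1/p]^{n+1}$.

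\begin{lem}\label{hodge}
The right map in \eqref{zig} is an equivalence. We have $\mathsf H^i(\Y)=\RG(\Y,\bigwedge^i\LL_\Y)$, and this has a natural finite filtration with pieces
\[
\textstyle\RG(X,\bigwedge^{i-a}\LL^G_X\otimes\pi_*\bigwedge^a\LL_{\cA_Q}),\qquad0\le a\le i.
\]
The left map in \eqref{zig} is the projection to the piece $a=0$.
\end{lem}

\begin{proof}
If $S$ has chart $Q$, then $\LL^G_S=\LL_{S/\cA_Q}$. Indeed, both are the pushout of
\[
\LL_S\longleftarrow\LL_{\Z[Q]}\otimes\OO_S\longrightarrow Q^\gp\otimes\OO_S.
\]
Similarly $\LL^G_X=\LL_{\uX/\cA_P}$. Derived base change gives $\LL_{\Y/\cA_Q}=\pi^*\LL^G_X$.

The stack $\Y$ is the fpqc quotient of the affine scheme $Y=\uX\times_{U_\sigma}\spec\Z[Q]$ by the diagonalizable group with characters $Q^\gp/M$. So $\pi_*$ takes the degree zero part of a graded module. It commutes with base change and colimits, and satisfies the projection formula. Since $Q\cap M=P$, we have $\pi_*\OO=\OO$.

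Flat descent for exterior powers of cotangent complexes \cite[Theorem 3.1]{BMS} identifies $\mathsf H^i(\Y)$ and $\mathsf H^i_{\log}(\Y)$ with the cohomology of $\bigwedge^i\LL_\Y$ and $\bigwedge^i\LL_{\Y/\cA_Q}$. The proof there applies to the \v Cech nerve $Y^\bullet$ of $Y\to\Y$. Namely, in the transitivity filtration the terms containing $\bigwedge^b\LL_{Y^\bullet/\Y}$ with $b>0$ become contractible after pullback to $Y$. The lemma now follows from the sequence $\LL_{\cA_Q}|_\Y\to\LL_\Y\to\pi^*\LL^G_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gabber}]
By Lemma \ref{hodge}, it suffices to prove that
\[
\textstyle|\pi_*\bigwedge^a\LL_{\cA_P^{\bullet+1}}|=0\qquad\text{for }a>0.
\]
By base change we may take $\uX=U_\sigma$. Then $X_n\to\cA_P^{n+1}$ is the $T$-torsor with algebra $\bigoplus_{m\in M}\OO(m)^{\boxtimes(n+1)}$. Consider the complexes
\[
\textstyle B_m=\bigoplus_{a\ge0}\RG(\cA_P,\bigwedge^a\LL_{\cA_P}\otimes\OO(m)),
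\]
graded by $a$. The K\"unneth formula gives
\[
\textstyle\bigoplus_a\RG(X_n,\bigwedge^a\LL_{\cA_P^{n+1}})\simeq\bigoplus_{m\in M}B_m^{\otimes(n+1)}.
\]
The coface maps insert the unit point of $\cA_P$. So the face maps apply restriction to that point, $\epsilon:B_m\to\Z$, to one tensor factor. The realization depends only on the face maps.

On $U_\sigma$, the complex $\LL_{\cA_P}$ is the fibre of $\LL_{\Z[P]}\to M\otimes\Z[P]$. All weights of its exterior powers lie in $P$, as one sees from a $P$-graded polynomial resolution of $\Z[P]$. Hence $B_m=0$ for $m\notin P$.

For $m\in P$, the monomial $m$ gives a section of $\epsilon$. The cofibre of the map from the $n$-skeleton to $\Z$ is $\cofib(\epsilon)^{\otimes(n+1)}$. The transition maps are induced by $\Z\to\cofib(\epsilon)$, which is null. So the realization of the $m$-th summand is $\Z$, placed in grading $a=0$.
\end{proof}

\subsection{Comparison with infinite root stacks}

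\begin{thm}\label{root}
Let $G$ be $\Fil^j\TC/p^s$ or $\Z/p^s(j)^\syn$. Then both maps
\[
G(X)=|G(X_\bullet)|\longrightarrow|G(\widetilde X_\bullet)|\longleftarrow G(\rt X)
\]
are equivalences.
\end{thm}

\begin{proof}
We assume that $X$ is affine with chart $P$. In each case we show that the right map is an equivalence in every simplicial degree, and that the left map is an equivalence.

\emph{Step 1: trace theories.} For $Q=P[1/p]^{n+1}$, both $\LL_{\Z[Q]}$ and $Q^\gp$ vanish modulo $p$. Hence so does $\LL_{\cA_Q}$. Lemma \ref{hodge} and Theorem \ref{gabber} prove our two assertions for $(\bigwedge^i\LL)/p$. By Theorem \ref{input}(6), they hold for $\Z/p^s(j)^\BMS$.

The filtration on $\TC/p^s$ is complete on every stack, being a limit of complete filtrations. It is complete on $X$ by Proposition \ref{conn}. This proves the theorem for $\Fil^j\TC/p^s$.

By Theorem \ref{input}(5), it remains to treat $G^j=\RG_\et(-,\iota_!\mu_{p^s}^{\otimes j})[2j]$. This is a cdh theory by proper base change. It is finitary, uniformly truncated in each weight, and satisfies fpqc descent \cite{BM}. Computing with \v Cech nerves, we see that it takes the limits over $k$ of the root constructions below to colimits.

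\emph{Step 2: the right map.} By fpqc descent, it suffices to check this after base change to an affine $S\to\rt X$ which lifts to $\spec\Z[P[1/p]]$. Then $S\times_{\rt X}\widetilde X_n$ is the limit over $k$ of the $n$-th factorization stacks of the charts $p^{-k}P$ on $S$.

The strata of $S$ do not depend on $k$. By Proposition \ref{level}, the contribution of a stratum is
\[
\varinjlim_kG(S_\rho\times BT'_{n,k},\partial),
\]
where $T'_{n,k}$ has character lattice $p^{-k}(M'^{\,n+1}/M')$. Chern classes are additive in $G$, so the transition maps multiply them by $p$. By Proposition \ref{torus}(1), the colimit is $G(S_\rho,\partial)$, as required.

\emph{Step 3: the left map.} We now have a map $G(X)\to G(\rt X)$. It is linear over the corresponding map on syntomic cohomology. For $m\in M$, let $\kappa(m)\in H^1(\rt X,\mu_{p^s})$ be the Kummer class, given by the $p^s$-th root $L(m/p^s)$ of the trivialized bundle $L(m)$.

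On $\widetilde X_1$, the root $L_0(m/p^s)$ trivializes $c_1(L_0(m))$ modulo $p^s$. Its two faces are $L(m/p^s)$ and the trivial root. Therefore $[m]$ maps to $\pm\kappa(m)$.

Filter by strata, so that $X=X_\rho$. Let $u:W\to\uX$ be the open subset of $\uX\setminus\partial\uX$ where $p$ is invertible. The \v Cech nerves of the standard covers of the finite root stacks are finite over $\uX$. Hence
\[
G^j(\rt X,\partial)=\RG_\et(\uX,u_!R\pi_*\mu_{p^s}^{\otimes j})[2j],
\]
where $\pi:\rt W\to W$. Up to nilpotents, $\rt W$ is the classifying stack of $\Hom(M_\rho,\Z_p(1))$ over $W$. Its cohomology sheaves form an exterior algebra on the Kummer classes of a basis of $M_\rho$. So $G(\rt X,\partial)$ is free over $G(\uX,\partial)$ on the images of the $[m_I]$. Theorem \ref{strata} finishes the proof.
\end{proof}

\begin{rmk}\label{kummer}
Suppose that $X$ is classical and $p$ is invertible. Then $\Z/p^s(j)^\syn(\rt X)$ is the colimit of the \'etale cohomologies of the finite $p$-power root stacks. Classical schemes \'etale over these stacks are Kummer \'etale over $X$ \cite[Section 6]{TV}, so there is a natural map to Kummer \'etale cohomology. It is an equivalence. Indeed, on both sides the Kummer classes identify the $q$-th direct image on $\uX_\et$ with $\bigwedge^q\oM^\gp\otimes\mu_{p^s}^{\otimes(j-q)}$. This follows from Step 3 and \cite[Theorem 2.4]{KN}.
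\end{rmk}

\section{The motivic filtration}\label{s6}

By Theorem \ref{perf}(1), the spectra $\Fil^jK(X)$ form a multiplicative filtration of $|K(\Perf X_\bullet)|$, with graded pieces $\Z(j)(X)[2j]$. In this section we prove parts (1)--(5) of Theorem \ref{main}.

\subsection{The Atiyah--Hirzebruch spectral sequence}

\begin{thm}\label{ahss}
If the classical truncation of $\uX$ has finite valuative dimension, there is a constant $c$ such that $\Fil^jK(X)$ is $(j-c)$-connective for all $j$. Moreover,
\[
K_n(X)_\Q\cong\bigoplus_{j\ge0}H^{2j-n}(X,\Z(j))_\Q.
\]
\end{thm}

Put
\[
\mathcal H^j=\fib\bigl(\Fil^j\mathrm{HC}^-(-_\Q/\Q)\to\Fil^j\mathrm{HP}(-_\Q/\Q)\bigr).
\]
This filtration is complete, with graded pieces $L\Omega^{<j}_{-_\Q/\Q}[2j-1]$. It is therefore an oriented theory, by the Hodge cohomology of $\PP^1$. It is constant for $j\le0$, and $\mathcal H^j$ is $j$-connective on affine schemes. Thus Proposition \ref{conn} applies to $\mathcal H$ as well as to $\Fil^*\TC/p^s$.

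\begin{lem}\label{devissage}
The fibre of $\Fil^*K/p^s\to\Fil^*\TC/p^s$ is a cdh theory. So are $L_\cdh\Fil^*K_\Q$ and $L_\cdh\mathcal H$, and
\[
\fib(\Fil^*K_\Q\to L_\cdh\Fil^*K_\Q)\simeq\fib(\mathcal H\to L_\cdh\mathcal H).
\]
On a classical scheme of finite valuative dimension, these three cdh theories are $(j-c)$-connective in weight $j$, with $c$ independent of $j$ and $p^s$.
\end{lem}

\begin{proof}
The first assertion and the displayed equivalence follow from Theorem \ref{input}(4). The bundle formula for $L_\cdh\Fil^*K_\Q$ follows from Theorem \ref{input}(2) by induction on $j$. The displayed equivalence then gives it for $L_\cdh\mathcal H$.

In valuative dimension $d$, the cdh topos has homotopy dimension at most $d$ \cite[Theorem 2.4.15]{EHIK}. So $L_\cdh\mathcal H^j$ is $(j-d)$-connective. The other two bounds follow from the fibre sequences and Theorem \ref{input}(1) and (6).
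\end{proof}

\begin{proof}[Proof of Theorem \ref{ahss}]
Induction on a finite open cover changes only the constant, so we assume that $X$ is affine with a chart. Let $F$ be one of the cdh theories in Lemma \ref{devissage}. By Theorem \ref{strata}, $F^j(X)$ is a finite extension of spectra
\begin{equation}\label{pieces}
F^{j-k}(\uX_\rho,\partial\uX_\rho)[k],\qquad0\le k\le\dim\rho.
\end{equation}
These are $(j-c)$-connective for a uniform $c$. Proposition \ref{conn} gives such a bound for $\Fil^j\TC(X)/p$ and $\mathcal H^j(X)$.

By Lemma \ref{devissage} and Theorem \ref{perf}(2), the rationalization of $\Fil^jK(X)$ and all its reductions modulo $p$ are $(j-c')$-connective, with one constant $c'$. So $\Fil^jK(X)$ is $(j-c'-1)$-connective. The rational splitting in Theorem \ref{input}(1) is natural, so it passes to $X$. With the connectivity bound, it gives the decomposition.
\end{proof}

\subsection{The Beilinson--Lichtenbaum comparison}

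\begin{thm}\label{bl}
The natural map $\Z/p^s(j)(X)\to\Z/p^s(j)^\syn(X)\simeq\Z/p^s(j)^\syn(\rt X)$ has cofibre concentrated in degrees $\ge j+1$.
\end{thm}

\begin{proof}
The equivalence is Theorem \ref{root}. Let $C(j)$ be the cofibre of $\Z/p^s(j)\to\Z/p^s(j)^\syn$ on schemes. By Theorem \ref{input}(5), $C(*)[2*]$ is a cdh theory, and $C(j)$ lies in degrees $\ge j+1$. By Theorem \ref{strata}, $C(j)(X)$ is a finite extension of the complexes $C(j-k)(\uX_\rho,\partial\uX_\rho)[-k]$. Each lies in degrees $\ge(j-k+1)+k$.
\end{proof}

Together with Remark \ref{kummer}, this proves Theorem \ref{main}(2).

\subsection{Log modifications and the trace}

\begin{thm}\label{modif}
A derived log modification $X'\to X$ induces equivalences $\Fil^jK(X)\simeq\Fil^jK(X')$.
\end{thm}

\begin{proof}
We may assume that the map is $f:X_\Sigma\to X$. It is a derived base change of $[U_\Sigma/T]\to\cA_P$, so $\LL^G_{X_\Sigma}=f^*\LL^G_X$. Toric vanishing over $\Z$ and derived base change give $Rf_*\OO=\OO$. Hence $\RG(-,\bigwedge^i\LL^G)$ is unchanged by $f$.

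By Theorem \ref{gabber}, the graded pieces of $\Fil^*\TC/p$ and $\mathcal H$ are unchanged. Both filtrations are complete on $X$ and $X_\Sigma$ by Proposition \ref{conn}, so they are unchanged too. Lemma \ref{devissage} and Theorem \ref{cdhmodif} now show that our map is an equivalence rationally and modulo every prime.
\end{proof}

\begin{thm}\label{trace}
Consider the filtered trace $K(X)/p^s\to\TC(X)/p^s\simeq\TC(\rt X)/p^s$.
\begin{enumerate}
\item Let $X'\to X$ be a strict closed immersion, defined on classical truncations by a finitely generated nilpotent ideal. Then
\[
\Fil^jK(X,X')/p^s\simeq\Fil^j\TC(\rt X,\rt{X'})/p^s.
\]
The complex $\Q(j)(X,X')$ has a finite filtration with graded pieces
\[
\textstyle\fib\bigl(\RG(X,\bigwedge^i\LL^G_X)\to\RG(X',\bigwedge^i\LL^G_{X'})\bigr)_\Q[-i-1],\qquad0\le i<j.
\]
\item Suppose that $\uX$ is classical and strictly henselian local, of residue characteristic $p$. Let $r$ be the rank of $\oM^\gp$ at the closed point. Then the trace is bijective on $\pi_n$ for $n>r$.
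\end{enumerate}
\end{thm}

\begin{proof}
(1) Every cdh sheaf has the same values on $X_n$ and $X'_n$. By Lemma \ref{devissage}, the relative terms of $\Fil^*K/p^s$ and $\Fil^*K_\Q$ are those of $\Fil^*\TC/p^s$ and $\mathcal H$. Apply Theorems \ref{root} and \ref{gabber}.

(2) Let $F$ be the fibre of $K/p^s\to\TC/p^s$, and let $Z$ be a nonempty closed subscheme of $\uX$. By \cite[Theorem C]{CMM}, we have $F(Z)\simeq(\tau_{<0}K(Z))/p^s$. Since $K_{-1}(Z)=0$ \cite[Theorem 3.7]{Dri}, this has homotopy only in degrees $\le-1$. By \eqref{pieces}, $F(X)$ has homotopy only in degrees $\le r-1$.
\end{proof}

\subsection{Weight one}

\begin{thm}\label{wt1}
If $X$ is classical and noetherian of finite dimension, there is a natural map
\[
\Phi:\RG_{\rm Nis}(X,\cM^\gp)[-1]\longrightarrow\Z(1)(X)
\]
which is bijective in degrees $\le2$.
\end{thm}

\begin{proof}
The bundles $L_i$ define a homomorphism $(\oM^\gp)^{n+1}\to B\Gm$ on $X_n$. It is canonically trivial on the diagonal image of $\cM^\gp$. Taking Chern classes gives a simplicial map
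\[
\cofib\bigl(\Gamma(X,\cM^\gp)\to\Gamma(X,\oM^\gp)^{\bullet+1}\bigr)\longrightarrow\Z(1)(X_\bullet)[2].
\]
The source realizes to $\Gamma(X,\cM^\gp)[1]$. Sheafifying gives $\Phi$, which sends $m$ to $\pm[m]$.

We show that $\cofib(\Phi)$ lies in degrees $\ge3$. The Nisnevich topos of $\uX$ is hypercomplete. By Theorem \ref{perf}(3), we may therefore assume that $\uX=\spec A$ is henselian local. Choose the chart $P$ to be the stalk of $\oM$ at the closed point, so that $\Gamma(X,\cM^\gp)=A^\times\oplus M$. It suffices to show that $\Phi$ is bijective in degrees $\le1$ modulo each $p$, and in degrees $\le2$ rationally. Indeed, the cohomology of the cofibre in degrees $\le2$ is then both torsion-free and torsion.

Modulo $p$, Theorem \ref{bl} allows us to replace the target by $\RG(\rt X,\mu_p)$. We have $\RG(\rt X,\OO)=A$. A line bundle on $\rt X$ is an invertible $M[1/p]/M$-graded module over $A\otimes_{\Z[P]}\Z[P[1/p]]$. This ring has a unique maximal homogeneous ideal, with quotient a field in degree zero. By Nakayama's lemma, $\operatorname{Pic}(\rt X)=M[1/p]/M$. So the cohomology vanishes in negative degrees, $H^0=\mu_p(A)$, and there is an exact sequence
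\[
0\to A^\times/p\to H^1(\rt X,\mu_p)\to M/p\to0.
\]
The symbol $[m]$ maps to $\pm\kappa(m)$, which lifts $\pm m$. This proves the assertion modulo $p$.

Rationally, consider the cofibre of $F(\uX)\to F(X)$ for various $F$. It vanishes for $\gr^1\mathcal H=\RG(-,\OO)_\Q[1]$, by Theorem \ref{gabber}. It vanishes for $L_\cdh\gr^1\mathcal H$ by Theorem \ref{strata}, since the lower weights are zero. By Lemma \ref{devissage}, it is thus the same for $\Q(1)$ and $L_\cdh\Q(1)$. Theorem \ref{strata} gives it a filtration with pieces
\[
\RG_\cdh(\uX_\rho,\partial\uX_\rho;\Q)\otimes M_\rho[-1].
\]
A henselian local scheme $Z$ has $H^0_\cdh(Z,\Q)=\Q$. Also $H^1_\cdh(Z,\Q)=0$, as it is a summand of $K_{-1}(Z)_\Q=0$. So the pieces with $\rho\ne\sigma$ lie in degrees $\ge3$. In degrees $\le2$, the piece $\rho=\sigma$ is $M_\Q[-1]$, generated by symbols. We conclude by Theorem \ref{input}(2).
\end{proof}

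\begin{cau}
The derived structure in Theorem \ref{modif} cannot be dropped. Let $X=\spec k[x,y]/(x^2,y^2)$, with the log structure of the two axes. The unit $1+xy$ becomes $1$ on the classical log blow-up of the origin. By Theorem \ref{wt1}, pullback to that blow-up is not injective on $H^1(-,\Z(1))$.
\end{cau}

\section{Log regular schemes}\label{s7}

We finally compare a log regular scheme with the open set $X^\circ$ on which its log structure is trivial. The underlying scheme may have arbitrary toric singularities.

\begin{thm}\label{regular}
\begin{enumerate}
\item If $X$ is a noetherian log regular scheme, then $K(X)\to K(X^\circ)$ is an equivalence.
\item If $X$ is log smooth over a field or a Dedekind domain $B$ with trivial log structure, then $\Z(j)(X)\to\Z(j)(X^\circ)$ is an equivalence.
\end{enumerate}
\end{thm}

We treat both cases together. In case (1), let $F=K$. In case (2), let $F=\gr^*K$, and read ``regular'' as ``smooth over $B$''. Then $F$ is $\A^1$-invariant on regular schemes. It also satisfies purity for closed immersions of regular schemes, compatibly with transversal pullback. This is Quillen's d\'evissage in case (1). In case (2), it follows from Theorem \ref{input}(3) and \cite[Section 3, Theorem 2.23]{MV}.

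\begin{lem}\label{divisor}
Let a split torus $T'$ act on a regular affine scheme $Y$. Let $f$ be an invariant function defining a regular divisor $D$, and let $(Y,f)$ be the associated log scheme. Then
\[
|F([(Y,f)_\bullet/T'])|\longrightarrow F([Y[1/f]/T'])
\]
is an equivalence.
\end{lem}

\begin{proof}
Let $\Psi(Y,f)_n$ be the fibre of this map in simplicial degree $n$. We use the deformation to the normal cone
\[
W=\spec\OO_Y[t,u]/(tu-f),
\]
with the log structure given by $u$. Its fibres at $t=1$ and $t=0$ are $(Y,f)$ and $(D\times\A^1,u)$. So there are simplicial maps
\[
\Psi(Y,f)_\bullet\longleftarrow\Psi(W,u)_\bullet\longrightarrow\Psi(D\times\A^1,u)_\bullet.
\]
They are equivalences in each degree. Indeed, the atlas of $(W,u)_n$ is the regular scheme
\[
\spec\OO_Y[t,x_0,\dots,x_n]/(tx_0\cdots x_n-f).
\]
The support $x_0\cdots x_n=0$ is stratified by regular schemes $D\times\A^1_t\times\Gm^a$, which are transversal to $t=0$ and $t=1$. Purity and $\A^1$-invariance show that both restrictions are equivalences on cohomology with these supports. The same holds after multiplication by a split torus, hence on the quotient stacks.

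It remains to treat $(D\times\A^1,u)$. Put $S=[D/T']$. The $n$-th stack is $S\times[\A^{n+1}/T_n]$, and its cohomology is that of $S\times BT_n$ by $\A^1$-invariance. By Proposition \ref{torus}, the realization is free over $F(S)$ on $1$ and $[u]$.

On $\Gm$, the symbol $[u]$ is the Chern class of the automorphism $u^{\pm1}$ of the trivial bundle. Its Mayer--Vietoris boundary on $\PP^1$ is $\pm c_1(\OO(1))$. By $\A^1$-invariance and the bundle formula, $F(S\times\Gm)$ is also free on $1$ and $[u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
We may assume that $X$ has a chart. Choose a subdivision $\Sigma$ of $\sigma$ into smooth cones.

We first check that $X_\Sigma$ is classical. This can be done on completed local rings, where we may take $P$ to be the stalk of $\oM$. By Kato's structure theorem \cite[Theorem 3.2]{Kat}, such a ring is $C/(\theta)$. Here $C$ is the completed monoid algebra of $P\times\N^e$ over a field of characteristic zero or a Cohen ring, and $\theta$ is either absent or nonzero. The domain $C$ is flat over $\Z[P]$. For a monoid $P\subset P'\subset M$, the ring $C\otimes_{\Z[P]}\Z[P']$ embeds in a localization of $C$. So $\theta$ is a nonzerodivisor in it, and the higher Tor groups vanish.

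By \cite[Section 10]{Kat}, $X_\Sigma$ is regular with a strict normal crossings boundary, and its open part is $X^\circ$. In case (2), $X_\Sigma$ is smooth over $[U_\Sigma/T]_B$, so all its strata are smooth over $B$. By Theorem \ref{modif} and Zariski descent, we may assume that $X$ is regular and affine, with chart $\N^r$ given by equations $f_1,\dots,f_r$ of the boundary components.

Now $X_\bullet$ is the diagonal of an $r$-fold cosimplicial stack, with one direction for each $f_i$. Fix the degrees in the last $r-1$ directions. Factoring $f_2,\dots,f_r$ gives a torus quotient of a regular affine scheme, on which $f_1$ still defines a regular divisor. By Lemma \ref{divisor}, realization in the first direction replaces $X$ by $X[1/f_1]$. Induction on $r$ completes the proof.
\end{proof}

\begin{thebibliography}{BLMP2}
\small
\bibitem[ACFW]{ACFW} D. Abramovich, C. Cadman, B. Fantechi, J. Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013).
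\bibitem[AHI]{AHI} T. Annala, M. Hoyois, R. Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic $K$-theory}, arXiv:2303.02051.
\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem[BEM]{BEM} T. Bachmann, E. Elmanto, M. Morrow, \emph{$\A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.
\bibitem[BL]{BL} B. Bhatt, J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[BM]{BM} B. Bhatt, A. Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).
\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).
\bibitem[BLMP1]{BLMP1} F. Binda, T. Lundemo, A. Merici, D. Park, \emph{Logarithmic TC via the infinite root stack and the Beilinson fiber square}, arXiv:2408.15627.
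\bibitem[BLMP2]{BLMP2} F. Binda, T. Lundemo, A. Merici, D. Park, \emph{On the $p$-adic deformation problem for the $K$-theory of semistable schemes}, arXiv:2601.14146.
\bibitem[BP{\O}]{BPO} F. Binda, D. Park, P. A. {\O}stv{\ae}r, \emph{Logarithmic motivic homotopy theory}, arXiv:2303.02729.
\bibitem[BV]{BV} N. Borne, A. Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. 231 (2012).
\bibitem[Bou1]{Bou1} T. Bouis, \emph{Motivic cohomology of mixed characteristic schemes}, arXiv:2412.06635.
\bibitem[Bou2]{Bou2} T. Bouis, \emph{Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology}, arXiv:2507.16501.
\bibitem[BK]{BK} T. Bouis, A. Kundu, \emph{Beilinson--Lichtenbaum phenomenon for motivic cohomology}, arXiv:2506.09910.
\bibitem[Bous]{Bous} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).
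\bibitem[CM]{CM} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).
\bibitem[CMM]{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem[Dri]{Dri} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The unity of mathematics, Birkh\"auser, 2006.
\bibitem[EHIK]{EHIK} E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).
\bibitem[EM]{EM} E. Elmanto, M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.
\bibitem[GL]{GL} O. Gregory, A. Langer, \emph{A log-motivic cohomology for semistable varieties and its $p$-adic deformation theory}, arXiv:2108.02845.
\bibitem[HM]{HM} L. Hesselholt, I. Madsen, \emph{On the $K$-theory of local fields}, Ann. of Math. 158 (2003).
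\bibitem[HL]{HL} D. van der Horst, T. Lundemo, \emph{Associative log rings and their bimodules}, arXiv:2611.23064.
\bibitem[Ill]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, 1971.
\bibitem[Kat]{Kat} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem[KN]{KN} K. Kato, C. Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\mathbb C$}, Kodai Math. J. 22 (1999).
\bibitem[KST]{KST} M. Kerz, F. Strunk, G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018).
\bibitem[Lun]{Lun} T. Lundemo, \emph{On the residue sequence in logarithmic topological cyclic homology}, preprint.
\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[Niz]{Niz} W. Nizio\l, \emph{$K$-theory of log-schemes I}, Doc. Math. 13 (2008).
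\bibitem[Ols1]{Ols1} M. Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).
\bibitem[Ols2]{Ols2} M. Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. 333 (2005).
\bibitem[Par1]{Par1} D. Park, \emph{$\A^1$-homotopy theory of log schemes}, arXiv:2205.14750.
\bibitem[Par2]{Par2} D. Park, \emph{Construction of logarithmic cohomology theories I}, arXiv:2503.01043.
\bibitem[Par3]{Par3} D. Park, \emph{Motivic spectra are logarithmic}, arXiv:2612.15717.
\bibitem[Rog]{Rog} J. Rognes, \emph{Topological logarithmic structures}, Geom. Topol. Monogr. 16 (2009).
\bibitem[SSV]{SSV} S. Sagave, T. Sch\"urg, G. Vezzosi, \emph{Derived logarithmic geometry I}, arXiv:1307.4246.
\bibitem[TV]{TV} M. Talpo, A. Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. Lond. Math. Soc. 116 (2018).
\bibitem[TT]{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, 1990.
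\bibitem[Vai]{Vai} D. Vaintrob, \emph{Categorical logarithmic Hodge theory, I}, arXiv:1712.00045.
\bibitem[Zha]{Zha} R. Zhang, \emph{Derived logarithmic deformation theory and moduli stacks of derived logarithmic structures}, arXiv preprint, January 2026.
\end{thebibliography}
\end{document}
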